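# The space complexity of tolerant Reed–Solomon testing in a data stream

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word arrives as a stream, and we must decide whether its distance from a Reed–Solomon code of length $n$ and dimension $k$ over $\mathbb F_q$ is at most $e$ or at least $(1+\varepsilon)e$. For constant $\varepsilon$, the best known space bound was $\tilde O(\min\{e,k\})$. We give a one-pass algorithm using
$$O\big((1+ek/n+\min\{e,\varepsilon^{-2}\})\log q\big)$$
bits. For $k=e=\sqrt n$, constant $\varepsilon$ and $q=\mathrm{poly}(n)$, where even $o(\sqrt n)$ space was open, this is $O(\log n)$. For thresholds bounded away from the covering radius, the bound is optimal up to a constant factor for linear sketches over every field, and for all one-pass turnstile algorithms over prime fields. For ordinary streams and constant $\varepsilon$, it is optimal up to the factor $\log q$, even with a constant number of passes.

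## 1. Introduction

Fix distinct $\alpha_1,\dots,\alpha_n\in\mathbb F_q$ and $1\le k<n$. The Reed–Solomon (RS) code is
$$C=\{(f(\alpha_1),\dots,f(\alpha_n)):\deg f<k\}.$$
Write $|x|$ for Hamming weight and $\Delta(y)=\min_{c\in C}|y-c|$. The covering radius $\max_y\Delta(y)$ equals $n-k$, and the evaluation vector of $X^k$ attains it.

For integers $1\le e<E\le n-k$, an *$(e,E)$-tester* accepts every $y$ with $\Delta(y)\le e$ and rejects every $y$ with $\Delta(y)\ge E$, each with probability at least $2/3$. Throughout, put
$$g=E-e,\qquad \varepsilon=\frac ge,\qquad \Phi=1+\frac{ek}{n}+\min\{e,\varepsilon^{-2}\}.$$
The notation $\tilde O,\tilde\Theta$ hides powers of $\log q$. We use three models.

- In an *ordered stream*, the symbols $y_1,\dots,y_n$ arrive in order. This is the model of [RU].
- In a *turnstile stream*, $y$ starts at $0$ and receives updates $y_i\leftarrow y_i+a$ with $a\in\mathbb F_q$. Ordered streams are a special case.
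- A *linear sketch of dimension $r$* picks a random $A\in\mathbb F_q^{r\times n}$ and decides from $Ay$ and its random choices.

As in [RU], the algorithm has read-only access to the description of the code. We assume, as usual, that it has at least $\log_2n$ bits of memory. Theorem 1 counts random seeds and workspace. Our lower bounds hold even when these are free.

### Previous results

Rudra and Uurtamo [RU] gave a one-pass $(e,2e)$-tester with space $O(e\log^2n)$ and time $\tilde O(n^2)$. It requires $e(e+k)=O(n)$, or $ek=O(n)$ for random errors.

McGregor, Rudra and Uurtamo [MRU] went beyond these restrictions. Syndrome decoding gives space $\tilde O(e)$, even for $E=e+1$, and sampling gives space $\tilde O(k)$ for a constant gap. To my knowledge, $\tilde O(\min\{e,k\})$ has remained the best bound. Rudra's open problem [R], which I paraphrase from memory, asks to beat it. It singles out the case $k=e=\sqrt n$ with space $o(\sqrt n)$.

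On the negative side, Haramaty, Lee and Viola [HLV] showed that decoding one symbol of certain constant-rate RS codes takes communication $\Omega(e)-O(\log n)$. Forbes and Kelley [FK] strengthened the pseudorandomness theorem behind this result.

Asymptotically good locally testable codes are now known [DELLM, PK]. They are specially constructed and give no tester for RS codes.

### New results

Fix any constant $0<\gamma<1$. Implied constants may depend on $\gamma$.

**Theorem 1 (algorithm).** If $e\le(1-\gamma)n$, there is a one-pass turnstile $(e,E)$-tester that maintains a linear sketch of dimension $O(\Phi)$ and uses $O(\Phi\log q)$ bits. If $e\le(n-k)/3$, it runs in polynomial time. If also $\varepsilon=\Omega(1)$, it takes time $\tilde O(nk)$ on an ordered stream.

When $\varepsilon=\Omega(1)$, the first hypothesis is automatic, since $e\le n/(1+\varepsilon)$. The space is then $O((1+ek/n)\log q)$ for every $e$, with worst-case errors. In the whole range where [RU] test RS codes, it is $O(\log q)$. At every rate $k/n=o(1)$, the term $e$ in the earlier bound shrinks by the factor $k/n$.

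**Theorem 2 (optimality).** Suppose $E\le(1-\gamma)(n-k)$.

- (a) Over every field, a linear sketch for $(e,E)$-testing has dimension $\Omega(\Phi)$, even if it may err with probability $2/5$.
- (b) If $q$ is prime, the one-pass turnstile space complexity is $\Theta(\Phi\log q)$ bits. The lower bound holds for streams of length $\mathrm{poly}(q)$.
- (c) If $q\le n^{O(1)}$ is prime and $n-k\le n^{1/5}$, the one-pass space complexity on ordered streams is $\Theta(e\log n)$ bits.

**Theorem 3 (ordered streams, any field).** Let $C\subseteq\mathbb F_q^n$ be any linear code with covering radius $R$ and dual distance greater than $\kappa\ge2$. Let $1\le e<R/2$. A $P$-pass, $s$-bit algorithm distinguishing $\Delta(y)\le e$ from $\Delta(y)\ge R-e$ on ordered streams satisfies
$$2Ps\ \ge\ \frac{e\lfloor\kappa/2\rfloor}{20n}-\log_2(10n).$$
For RS codes with $E\le(1-\gamma)(n-k)$, every $(e,E)$-tester therefore has $Ps=\Omega(ek/n)$.

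**Corollary 4.** For $a\ge4$, the one-pass space complexity of approximating the distance to an RS code within a factor $a$ is $\tilde\Theta(1+\min\{k,n-k\}/a)$.

**Theorem 5 (all linear codes).** Fix $\delta,\varepsilon_0\in(0,1]$. Let $C\subseteq\mathbb F_q^n$ be any linear code of dimension $k$ and distance at least $\delta n$, and let $E\ge(1+\varepsilon_0)e$. There is a nonuniform one-pass $(e,E)$-tester for $C$ that keeps $O_{\delta,\varepsilon_0}((1+ek/n)\log(nq))$ bits between updates.

Theorems 1 and 2 are the main results. Theorem 3 is an application of the method of [FK].

## 2. The algorithm

A random window of $O(k)$ positions determines the nearest codeword $c$, yet contains only about $ek/n$ errors. We store neither the window nor $c$. Instead, we sketch the difference between $y$ and the codeword interpolated from the *uncorrected* window. A short syndrome reveals the errors in the window, and by linearity we can repair the sketch afterwards. The result is a sketch of $y-c$, whose weight we then test.

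### 2.1 Two standard tools

**Sparse recovery (Berlekamp–Massey [Ma]).** Given values of the sums $\sum_ix_i\alpha_i^j$ for $0\le j<2t$, with $0^0=1$, at most one vector $x$ of weight at most $t$ has these values. For $t\le n$, one can find it or report that there is none, using $O(t)$ field elements of space and $O(nt)$ field operations.

The next lemma is a finite-field version of familiar sketches for Hamming weight [KOR, KNW]. We prove it in order to account for the seed.

**Lemma 6 (weight test).** For any constant error probability, a linear sketch $A$ of dimension $r=O(1+\min\{e,\varepsilon^{-2}\})$ distinguishes $|x|\le e$ from $|x|\ge E$. Its seed and workspace take $O(r\log q)$ bits. Each column is computable in time $\tilde O(r)$, and the decision takes time $\tilde O(nr)$.

*Proof.* It suffices to obtain error $1/20$ and then take a majority of independent copies. Replace $E$ by $\min\{E,2e\}$, and update $g$ accordingly.

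Choose $\zeta$ uniformly in $\mathbb F_{q^9}$. This field has at least $100n^2$ elements and can be constructed by random search for an irreducible polynomial. For each fixed $z\ne0$, the fingerprint $\sum_iz_i\zeta^i$ vanishes with probability at most $1/(100n)$. A fingerprint consists of nine $\mathbb F_q$-linear forms.

Let $N$ be the power of two in $[4E,8E)$, and let $B=\lceil1000(N/g)^2\rceil$. We achieve dimension $O(\min\{N,B\})$.

Suppose $B>N$. Store $2e$ power sums and the fingerprint of $x$. Accept if sparse recovery returns a vector of weight at most $e$ with that fingerprint. The recovered vector does not depend on $\zeta$, so the error is at most $1/100$.

Now suppose $B\le N$. Choose an $L$-wise independent uniform hash function $h:[n]\to[N]$, where $L=\lceil\log_2B\rceil$. Its seed has $O(L\log n)$ bits. For each $b\in[B]$, store $\sum_{h(i)=b}x_i\zeta^i$. With probability at least $0.99$, these values reveal exactly which of the $B$ buckets miss the support of $x$. Let $Y$ be the fraction that do.

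Assume first that $|x|=w\le E$, and put $\pi_w=(1-1/N)^w\ge3/4$. Fix $j\in\{1,2\}$ buckets. By the Bonferroni inequalities, the probability that they all miss the support differs from $(1-j/N)^w$ by at most
$$\binom wL(j/N)^L\le2^{-L}\le1/B.$$
Thus $|\mathbb EY-\pi_w|\le1/B$, and the indicators of two distinct buckets have covariance at most $3/B$. Hence $\mathbb E(Y-\pi_w)^2\le5/B$.

Accept if $Y\ge(\pi_e+\pi_E)/2$. We have $\pi_e-\pi_E=\sum_{w=e}^{E-1}\pi_w/N\ge3g/(4N)$. So for $w\le e$ or $w=E$, this rule errs with probability at most
$$\frac5B\left(\frac{8N}{3g}\right)^2<0.04.$$
Enlarging the support can only decrease $Y$, so the same bound holds for $w>E$. ∎

### 2.2 Proof of Theorem 1

A *window* is a uniformly random cyclic interval $S\subseteq[n]$ of a given length $m$. It takes $O(\log n)$ bits to describe and contains each position with probability $m/n$.

For $i\in S$, let $v_i=\prod_{l\in S\setminus\{i\}}(\alpha_i-\alpha_l)^{-1}$. The standard parity checks of $C$ restricted to $S$ are
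$$\sum_{i\in S}v_i\alpha_i^jy_i,\qquad0\le j<m-k.\tag{1}$$

**Case 1: $e\le(n-k)/3$.** Set
$$m=\min\{n,6k\},\qquad t=\min\{e,\lfloor5em/(4n)\rfloor\}.$$
Then $t\le7.5\,ek/n$. Also $2t\le m-k$: for $m=n$ use $t\le e$, and for $m=6k$ use $e/n\le1/3$.

Choose a window $S$ of length $m$, and let $I$ be its first $k$ positions. Let $\Pi$ be the linear map sending a word to the codeword that agrees with it on $I$. Let $D$ be the diagonal matrix with entries
$$d_j=\prod_{l\in I\setminus\{j\}}(\alpha_j-\alpha_l)^{-1}.$$
Multiplication by $D$ preserves Hamming weight, and we use it only to save time. By Lagrange's formula, the nonzero entries of $D\Pi$ are
$$(D\Pi)_{ii}=d_i,\qquad(D\Pi)_{ji}=\frac{d_i}{\alpha_j-\alpha_i}\qquad(i\in I,\ j\notin I).\tag{2}$$

Independently of $S$, choose $A$ from Lemma 6 with error $1/100$. One trial proceeds as follows.

1. During the stream, maintain the first $2t$ sums in (1) and the vector $\sigma=AD(y-\Pi y)$.
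2. At the end, use sparse recovery to find the vector $u$ supported on $S$, with $|u|\le t$, that has the same $2t$ sums. (Recover $(v_iu_i)$ and divide by the $v_i$.) If there is none, put $u=0$.
3. Apply the weight test to $\sigma+AD\Pi u$.

Run eleven independent trials in parallel, and accept if any of them accepts.

*Correctness.* Put $\hat c=\Pi(y-u)$. This is always a codeword, it does not depend on $A$, and
$$\sigma+AD\Pi u=AD(y-\hat c).$$
If $\Delta(y)\ge E$, then $|D(y-\hat c)|\ge E$ in every trial. We therefore accept with probability at most $0.11$.

Suppose instead that $|y-c|\le e$ for some $c\in C$. The number of errors in $S$ is at most $e$ and has mean at most $em/n$. By Markov's inequality, it is at most $t$ with probability at least $1/5$. In that event $u$ is the restriction of $y-c$ to $S$, so $\hat c=c$. We therefore reject with probability at most $(4/5)^{11}+0.01<0.1$.

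*Resources.* The sketch has dimension $O(t+r)=O(\Phi)$. No matrix is stored, since (1), (2) and the seed let us recompute any required column in $O(\Phi\log q)$ bits and polynomial time.

For $\varepsilon=\Omega(1)$ we have $r=O(1)$, and always $m,t=O(k)$. A symbol outside $I$ then costs $\tilde O(k)$ time, and a symbol in $I$ costs $\tilde O(n)$ by (2). Steps 2 and 3 cost $\tilde O(n(t+1))$. The total is $\tilde O(nk)$.

**Case 2: $e>(n-k)/3$ and $k>\gamma^2n/16$.** Here $n-k<3e=O(ek/n)$. Store all the sums (1) for $S=[n]$. At the end, enumerate the vectors of weight at most $e$, and accept if one has the same sums. This takes $O(e\log q)$ bits.

**Case 3: $e>(n-k)/3$ and $k\le\gamma^2n/16$.** Here $e\ge5n/16$, so $k=O(ek/n)$. Let $m=\lceil16k/\gamma^2\rceil\le n$. Store $y$ on $\lceil6/\gamma\rceil$ independent windows of length $m$. Also store $Ay$, for an independent weight test with error $\gamma^2/400$.

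Call a codeword a *candidate* if it agrees with $y$ in at least $\gamma m/2$ positions of some window. At the end, enumerate all codewords. Accept if the weight test accepts $Ay-Ac$ for some candidate $c$. This fits in $O((k+r)\log q)$ bits.

Each window gives fewer than $L=\lceil4/\gamma\rceil\le5/\gamma$ candidates. Otherwise, since distinct codewords agree in fewer than $k$ positions, the union of $L$ agreement sets would have size at least
$$L\gamma m/2-\binom L2k\ \ge\ 2m-12.5k/\gamma^2\ >\ m.$$
So there are at most $35/\gamma^2$ candidates, and they do not depend on $A$. A word with $\Delta(y)\ge E$ is accepted with probability below $0.1$.

If $|y-c|\le e$, the expected fraction of a window on which $c$ agrees with $y$ is at least $\gamma$. That fraction is therefore at least $\gamma/2$ with probability at least $\gamma/2$. Thus $c$ fails to be a candidate with probability at most $\exp(-3)$, and we reject with probability below $0.1$. ∎

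**Remark (two-sided error is necessary).** The testers in [RU] are stated with perfect completeness. Such a tester cannot achieve our bound.

To see this, let $m=10e\le\min\{k,(n-k)/2\}$. For $x,x'\in\{0,1\}^m$, stream $x$ followed by the last $n-m$ symbols of a codeword beginning with $x'$. This word has distance $|x-x'|$ from $C$. For a perfectly complete one-pass $(e,2e)$-tester, some fixing of the coins rejects a third of all pairs and no pair at distance at most $e$.

With $s$ bits of memory, the rejected pairs form at most $2^s$ product sets. The two sides of each are at distance more than $e$, so each has measure $\exp(-\Omega(e))$ by concentration on the cube. Hence $s=\Omega(e)$.

## 3. Linear sketches: proof of Theorem 2(a)

Consider a sketch of dimension $r$ and error at most $2/5$. Clearly $r\ge1$. We prove the other two terms of $\Phi$ separately. Write $A_i$ for the $i$th column of $A$.

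### The term $ek/n$

Put $e'=\min\{e,n-k-E\}\ge\gamma e$. Independently choose a uniform codeword $c$, uniform positions $i_1,\dots,i_{e'}$, and uniform scalars $a_1,\dots,a_{e'}$. Let $z$ be obtained from $c$ by adding $a_j$ at position $i_j$, for each $j$. Let $w$ be the evaluation vector of $X^k$. Then, always,
$$\Delta(z)\le e,\qquad\Delta(w+z)\ge n-k-e'\ge E.$$

Fix $A$, and let $U_j=A(C)+\mathrm{span}(A_{i_1},\dots,A_{i_j})$. Given the positions, $Az$ is uniform on $U_{e'}$. If $U_{e'}=\mathrm{im}\,A$, then $Az$ and $A(w+z)$ have the same conditional distribution.

If $U_j\ne\mathrm{im}\,A$, choose a functional $\psi$ that vanishes on $U_j$ but not on $\mathrm{im}\,A$. Then $\psi A$ is a nonzero word of $C^\perp$, so it has weight at least $k+1$. Thus more than $k$ columns lie outside $U_j$, and the next position increases the dimension with probability at least $k/n$.

If we kept drawing positions, the expected number needed to reach $\mathrm{im}\,A$ would therefore be at most $rn/k$. By Markov's inequality, the total variation distance between $Az$ and $A(w+z)$ is at most $rn/(ke')$. This holds for every $A$, whereas the sketch distinguishes the two with advantage at least $1/5$. Hence $r\ge e'k/(5n)$.

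### The term $\min\{e,\varepsilon^{-2}\}$

If $k\ge\gamma n/4$, the previous bound is already $\Omega(e)$. So assume $k<\gamma n/4$.

Let $M=\lfloor\gamma e/2\rfloor$. We may assume $M\ge1$, since otherwise $e=O(1)$. Put
$$\theta=2(g+11\sqrt M)/M.$$
Then $\theta^{-2}=\Omega(\min\{e,\varepsilon^{-2}\})$, so it suffices to prove $r=\Omega(\theta^{-2})$. We may assume $\theta\le1/4$.

Fix a set $J$ of $M$ positions, and let $\eta_0=1/4$ and $\eta_1=1/4+\theta$. For $b\in\{0,1\}$, draw a vector $x^b$ as follows. Select each position of $J$ independently with probability $\eta_b$. Put independent uniform symbols in the selected positions and zeros elsewhere.

The means $\mu_b=\mathbb E|x^b|$ satisfy $\mu_1-\mu_0=M\theta(1-1/q)\ge g+11\sqrt M$. By Chebyshev's inequality, $|x^b|$ is within $5\sqrt M$ of $\mu_b$ with probability at least $0.99$.

Choose a set $T$, disjoint from $J$, consisting of $e-\lceil\mu_0+5\sqrt M\rceil$ positions with $\alpha_i\ne0$. This number is nonnegative, because $\theta\le1/4$ gives $\mu_0+5\sqrt M\le M\le e$. There is room for $T$, because $e+M\le n-\gamma n/2<n-2$. Let $w_i=\alpha_i^k$ on $T$, and $w_i=0$ elsewhere.

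A nonzero codeword agrees with $w+x^b$ in at most $k$ positions of $T$, at most $M$ positions of $J$, and fewer than $k$ others. The total is below $\gamma n$, so its distance from $w+x^b$ exceeds $E$. The zero codeword has distance $|T|+|x^b|$. Consequently, each of
$$\Delta(w+x^0)\le e,\qquad\Delta(w+x^1)\ge E$$
holds with probability at least $0.99$. So for some fixed $A$, the total variation distance between $Ax^0$ and $Ax^1$ is at least $0.18$.

Given the selected positions, $Ax^b$ is uniform on the span of their columns. Compute this span by scanning $J$, inspecting the selection coin of position $i$ only when $A_i$ lies outside the current span. At most $r$ inspected coins can say "selected". Under $\eta_0$, the expected number of inspections is therefore at most $4r$.

The Kullback–Leibler divergence between the two coins is at most $\theta^2/(\eta_1(1-\eta_1))\le16\theta^2/3$. By the chain rule, the divergence between the two sequences of inspected coins is at most $64r\theta^2/3$. Data processing and Pinsker's inequality give $0.18\le4\theta\sqrt r$, as required. ∎

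## 4. General algorithms: proof of Theorem 2(b) and (c)

Following Li, Nguyen and Woodruff [LNW], Hosseini, Lovett and Yaroslavtsev [HLY] convert an $s$-bit turnstile algorithm into a sketch of dimension $O(s)$. We need dimension $O(s/\log q)$. We follow their Fourier argument, but use more players and replace Chang's lemma by a direct count.

**Lemma 7.** Let $q$ be prime, let $G=\mathbb F_q^\ell$, and let $M,N$ be integers with
$$2\le M\le q,\qquad N\ge4\ell^2M^2\ln(100|G|).$$
Suppose $N+1$ players with shared randomness hold $x_1,\dots,x_{N+1}\in G$. Each sends $s$ bits to the next, and the last decides a promise problem about $\sum_ix_i$ with error at most $1/3$. Then that problem has a linear sketch of dimension at most $(s+8)/\log_2M$ and error at most $2/5$.

*Proof.* On input $y$, take $x_1,\dots,x_N$ independent and uniform. Put $Z=\sum_{i\le N}x_i$ and $x_{N+1}=y-Z$. Let $\tau$ consist of the shared randomness and the $N$ messages. Its distribution does not depend on $y$.

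Given $\tau$, the inputs $x_1,\dots,x_N$ are independent, and $x_i$ is uniform on the set $X_i$ of inputs that turn message $i-1$ into message $i$. There are at most $2^s$ possible $i$th messages. Given the shared randomness and the previous message, each has probability $|X_i|/|G|$. Hence
$$\mathbb E_\tau\,\frac{|G|}{|X_i|}\le2^s.\tag{3}$$

Fix $\tau$. For $v\in G$, let $\chi_v(x)=\omega^{\langle v,x\rangle}$, where $\omega$ is a primitive $q$th root of unity. Let $\phi_i(v)=\mathbb E[\chi_v(x_i)\mid\tau]$, and define
$$\|v\|^2=\sum_{i=1}^N\big(1-|\phi_i(v)|^2\big)=\frac12\sum_{i=1}^N\mathbb E\,|\chi_v(x_i-x_i')-1|^2,$$
where $x_i,x_i'$ are independent and uniform on $X_i$. For complex numbers of modulus one, $|ab-1|\le|a-1|+|b-1|$. Minkowski's inequality then gives $\|v+v'\|\le\|v\|+\|v'\|$.

Put $\lambda=2\ln(100|G|)$. Let $V$ be the span of $\{v:\|v\|^2\le\lambda\}$, and choose a basis $v_1,\dots,v_r$ of $V$ from that set.

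*The dimension is small.* The $M^r$ vectors $v=\sum_ja_jv_j$ with integers $0\le a_j<M$ are distinct, because $q$ is prime and $M\le q$. Each satisfies $\|v\|^2\le\ell^2M^2\lambda\le N/2$, and so $\sum_i|\phi_i(v)|^2\ge N/2$. By Parseval's identity,
$$M^r\cdot\frac N2\le\sum_{i=1}^N\sum_{v\in G}|\phi_i(v)|^2=\sum_{i=1}^N\frac{|G|}{|X_i|}.$$
Now (3) gives $\mathbb E_\tau M^r\le2^{s+1}$. Thus $M^r\le2^{s+8}$, except with probability $1/128$.

*The last player needs only $y+V^\perp$.* For $v\notin V$,
$$\big|\mathbb E[\chi_v(Z)\mid\tau]\big|=\prod_i|\phi_i(v)|\le\exp(-\|v\|^2/2)\le\frac1{100|G|}.$$
Let $h$ be uniform on $V^\perp$, and independent of $Z$ given $\tau$. The conditional Fourier coefficients of $Z+h$ equal those of $Z$ on $V$ and vanish elsewhere. By Fourier inversion, $Z$ and $Z+h$ are within total variation distance $1/200$.

The sketch samples $\tau$, and answers arbitrarily if $M^r>2^{s+8}$. Otherwise it stores $\langle v_j,y\rangle$ for $j\le r$. These values determine $y+V^\perp$, so the sketch can sample $y-h-Z$ given $\tau$ and run the last player on it. Its error is at most $1/3+1/128+1/200<2/5$. ∎

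**Proof of (b).** Take $\ell=n$ and $M=q$. Each player feeds its vector to the tester as $n$ updates and passes on the memory state. The stream has length $O(n^4q^2\log q)=\mathrm{poly}(q)$. Lemma 7 and part (a) give $s+8=\Omega(\Phi\log q)$. Theorem 1 gives the matching upper bound. ∎

**Proof of (c).** Take $\ell=n-k$, $M=\lfloor n^{1/20}\rfloor$ and $N+1=\lfloor n/\ell\rfloor$. Then $N\ge n^{4/5}-2$, whereas Lemma 7 requires only $O(n^{7/10}\log n)$ players. So the lemma applies for large $n$.

Let $H$ be an $\ell\times n$ parity-check matrix of $C$. Any $\ell$ of its columns are independent. Give the players consecutive blocks of $\ell$ positions, and let $H_i$ be the submatrix on block $i$. Player $i$ streams $H_i^{-1}x_i$, and the last player pads with zeros.

The resulting word has syndrome $Hy=\sum_ix_i$, which determines $\Delta(y)$. Lemma 7 gives a sketch of the syndrome, and hence of $y$, with dimension $O(s/\log n)$. Here $\Phi=\Theta(e)$, so part (a) and Theorem 1 finish the proof. ∎

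## 5. Ordered streams: proof of Theorem 3

We use the decomposition of Forbes and Kelley [FK]. A version over $\mathbb Z/q\mathbb Z$ appears in [CGGMW]. We apply it to several passes and to two cosets of the code.

Put $\eta=e/(20n)$ and $h=\lfloor\kappa/2\rfloor$. *Adding noise* means replacing each symbol, independently with probability $\eta$, by a uniform symbol. By Markov's inequality, this changes more than $e$ symbols with probability at most $1/20$.

Choose $w$ with $\Delta(w)=R$. The algorithm distinguishes a noisy uniform word of $C$ from a noisy uniform word of $w+C$ with advantage at least $1/3-1/10>1/5$. Fix its coins so as to retain this advantage. Let $f:\mathbb F_q^n\to\{0,1\}$ be the resulting function.

Let $T$ be the noise operator. It multiplies an additive character of weight $j$ by $(1-\eta)^j$. We claim that, for $z$ uniform on any coset of $C$,
$$|\mathbb E\,Tf(z)-\hat f(0)|\le n\,2^{2Ps}(1-\eta)^h.\tag{4}$$

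By the dual distance assumption, any $\kappa$ coordinates of $z$ are independent and uniform. Split the Fourier expansion as
$$f=f_{<h}+\sum_{i=1}^nf_i.$$
Here $f_{<h}$ collects the characters of weight below $h$, and $f_i$ collects those whose $h$th nontrivial coordinate is $i$. We have $\mathbb E\,Tf_{<h}(z)=\hat f(0)$.

Fix $i$, and record the memory state after positions $i$ and $n$ in every pass. There are at most $2^{2Ps}$ records, and the inputs with a given record form a product set. Summing over accepting records $\tau$ gives
$$f(y)=\sum_\tau a_\tau(y_{\le i})\,b_\tau(y_{>i}),$$
where $a_\tau$ and $b_\tau$ take values in $\{0,1\}$.

Let $a_\tau'$ be the projection of $a_\tau$ onto the characters that have weight exactly $h$ and are nontrivial at $i$. Then $f_i=\sum_\tau a'_\tau b_\tau$, and so
$$Tf_i=(1-\eta)^h\sum_\tau a_\tau'\cdot Tb_\tau.$$
We have $|Tb_\tau|\le1$. The function $|a_\tau'|^2$ involves only characters of weight at most $2h\le\kappa$. Its mean under $z$ therefore equals its uniform mean, which is at most $1$ by Parseval's identity. Cauchy–Schwarz gives $|\mathbb E\,Tf_i(z)|\le2^{2Ps}(1-\eta)^h$, proving (4).

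Applying (4) to both cosets gives $1/5\le2n\,2^{2Ps}\,2^{-\eta h}$. This is the stated inequality.

For RS codes with $k\ge2$, apply it with $\kappa=k$, $R=n-k$, and $e'=\min\{e,n-k-E\}\ge\gamma e$ in place of $e$. The logarithmic term is absorbed because $s\ge\log_2n$. The case $k=1$ is trivial. ∎

**Proof of Corollary 4.** We seek an estimate in $[\Delta(y),a\Delta(y)]$. Note that $k(n-k)/n=\Theta(\min\{k,n-k\})$.

For the upper bound, detect $\Delta(y)=0$ by fingerprinting the syndrome, as in [RU]. In parallel, run amplified $(e,2e)$-testers for $e=1,2,4,\dots$, stopping at the first $e\ge(n-k)/a$. A tester with $2e>n-k$ simply accepts. For $y\notin C$, output $2e$ for the least accepting $e$, or $n-k$ if none accepts. If all tests are correct, the ratio is at most $4$ in the first case and at most $a$ in the second. Theorem 1 gives the space bound.

For the lower bound, let $e=\lfloor(n-k)/(a+2)\rfloor$. If $e=0$, there is nothing to prove. Otherwise $ae<n-k-e$, so the estimate distinguishes the two cases of Theorem 3. ∎

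## 6. All linear codes: proof of Theorem 5

We give a sketch with free randomness and error at most $0.1$. There are only $q^n$ inputs. By a Chernoff bound and a union bound, as in Newman [N], some list of $O(n\log q)$ random strings has error at most $1/3$ on every input satisfying the promise. Storing an index into this list costs $O(\log(nq))$ bits.

*Weight test.* Let each entry of $A$, independently, be uniform with probability $1/(2e)$ and zero otherwise. Each coordinate of $Ax$ is then nonzero with probability
$$(1-1/q)\big(1-(1-1/(2e))^{|x|}\big).$$
This increases with $|x|$, and it changes by $\Omega(\varepsilon_0)$ between $e$ and $E$. So $O(\varepsilon_0^{-2})$ rows give a weight test with error $0.01$ over any field.

*Sampling.* We use the Vapnik–Chervonenkis theorem [VC]: for a set family of VC dimension at most $d$, a sequence of $O_\theta(d)$ independent uniform samples estimates every set's density within $\theta$, with probability at least $0.99$.

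The supports of vectors in $C+\mathbb F_qy$ have VC dimension at most $k+1$, because the coordinate functionals of a shattered set are linearly independent. Take $\theta=\varepsilon_0\delta/300$, and let $S$ be a corresponding sample of length $m=O(k)$.

*Large $e$.* If $e\ge\delta n/100$, store $y_S$, which has $O(ek/n)$ symbols. With probability at least $0.99$, the quantity $\min_c|y_S-c_S|/m$ is within $\theta$ of $\Delta(y)/n$. This suffices, since $g/n\ge3\theta$.

*Small $e$.* Otherwise put $t=\lfloor20em/n\rfloor\le\delta m/5$. With probability at least $0.99$, every nonzero codeword has $|c_S|>\delta m/2\ge2t$. In that event, choose a linear map $\Pi:\mathbb F_q^m\to C$ with $\Pi c_S=c$ for all $c\in C$. If the event fails, take $\Pi=0$.

Let $H$ consist of $\lceil\log_q(100(mq)^t)\rceil$ independent uniform parity checks of the restricted code $C_S$. Store $Hy_S$ and $A(y-\Pi y_S)$. This takes $O((1+t)\log(nq))$ bits.

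At the end, find a vector $u$ with $|u|\le t$ and $Hu=Hy_S$, taking $u=0$ if there is none. Apply the weight test to
$$A(y-\Pi y_S)+A\Pi u=A(y-\hat c),\qquad\hat c=\Pi(y_S-u)\in C.$$
Since $\hat c$ does not depend on $A$, a far word is accepted with probability at most $0.01$.

If $|y-c|\le e$, then $u^*=(y-c)_S$ has weight at most $t$ with probability at least $0.95$. Suppose this and the sampling event both hold. Every other $u$ of weight at most $t$ then has $u-u^*\notin C_S$, so $Hu=Hu^*$ with probability at most $1/(100(mq)^t)$. There are at most $(mq)^t$ such vectors. Thus $\hat c=c$ and the test accepts, except with total probability $0.08$. ∎

By Theorem 3, this bound is optimal up to the factor $\log(nq)$ whenever the dual distance is $\Omega(k)$ and $e+E$ is at most the covering radius.

## 7. What remains open

For ordered streams outside the range of Theorem 2(c), a factor of up to $\log q$ separates our bounds at constant $\varepsilon$. We have also not determined the dependence on small $\varepsilon$ in that model. For $e>(n-k)/3$, our algorithm uses exhaustive search after the stream, and we make no claim about its running time.
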